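\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{Equivariant compactifications\\ of complex homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\tG}{\widetilde G}
\newcommand{\oG}{\overline G}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Log{Log}
\DeclareMathOperator\Gr{Gr}

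\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{TheoremIntro}{Theorem}
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}

\begin{document}
\maketitle

\begin{abstract}
We determine which complex homogeneous manifolds $G/H$, where $H$ has finitely many connected components, occur as the open orbit of $G$ in a compact complex manifold. No K\"ahler or algebraic assumption is made. In particular, a connected complex Lie group has an equivariant compactification if and only if it has a faithful real linear representation.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the existence problem for equivariant compactifications in complex geometry. Given a connected complex Lie group $G$ and a closed complex subgroup $H$, is there a compact complex manifold on which $G$ acts holomorphically with $G/H$ as an open orbit? We solve this problem for every $G$ and every $H$ with finitely many connected components. This covers all complex Lie groups and all their homogeneous manifolds with finite fundamental group.

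Let $\fg$ and $\fh$ be the Lie algebras of $G$ and $H$. Let $N$ be the normalizer in $G$ of the identity component $H^0$, and let $\fn$ be its Lie algebra. We call $v\in\fg$ \textbf{nilpotent} if $v$ belongs to $[\fg,\fg]$ and $\ad v$ is nilpotent. Our main result is the following criterion.

\begin{TheoremIntro}\label{I1}
(Theorem \ref{Criterion}) Assume that $H$ has finitely many connected components. Then $G/H$ has an equivariant compactification if and only if the following three conditions hold.
\begin{enumerate}[label=(\alph*)]
\item The orbit $\Ad(G)\fh$, in the Grassmannian of $\fg$, is stable under the Zariski closure of $\Ad(G)$.
\item The group $N$ has finitely many connected components.
\item For every nilpotent $v\in\fn\setminus\fh$, the image of $\exp(\R v)$ in $N/H^0$ is not relatively compact.
\end{enumerate}
\end{TheoremIntro}

The three conditions are independent (see Example \ref{Independence}). For the group itself, they reduce to a classical property of the underlying real Lie group. We say that $G$ is \textbf{real-linear} if there is an injective continuous homomorphism from $G$ to some $\mathrm{GL}(n,\R)$.

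\begin{TheoremIntro}\label{I2}
(Theorem \ref{Groups}) A connected complex Lie group $G$ has a compactification that is equivariant for left translations if and only if it is real-linear. It has one that is equivariant for both left and right translations if and only if it is real-linear, the group $\Ad(G)$ is algebraic, and the center of $G$ has finitely many connected components.
\end{TheoremIntro}

\subsection{Almost homogeneous manifolds}

A compact complex manifold on which a complex Lie group has an open orbit is called \textbf{almost homogeneous}. We refer to \cite{HO84} for the general theory. Its basic tool is the fibration $G/H\to G/N$, which Tits used in \cite{Tit62} to describe the compact homogeneous manifolds. Almost homogeneous surfaces were classified by Potters in \cite{Pot69}.

The existence problem is understood in several situations. If $G$ and $H$ are linear algebraic, a theorem of Chevalley provides a projective compactification. Actions on compact K\"ahler manifolds are governed by the theorems of Fujiki \cite{Fuj78} and Lieberman \cite{Lie78}, which fail without the K\"ahler assumption. Lescure studied the compactifications whose boundary consists of curves in \cite{Les87}, and those of commutative groups in \cite{Les88}. Guillot proved in \cite{Gui07} that the quotient of $\mathrm{SL}(2,\C)$ by a non-elementary discrete subgroup has an equivariant compactification exactly when this subgroup is geometrically finite and has no parabolic element. To our knowledge, no criterion was available for a general group $G$.

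\subsection{LVM manifolds and compactifications}

The LVM manifolds of L\'opez de Medrano, Verjovsky and Meersseman (\cite{LV97}, \cite{Mee00}), and their generalization by Bosio \cite{Bos01}, are quotients of non-complete toric varieties by non-algebraic subgroups of the torus. Lescure and Meersseman used them in \cite{LM02} to produce non-K\"ahler equivariant compactifications of $(\C^*)^n$. Their description by means of a fan that projects onto a complete fan is found in \cite{PU12}, \cite{Bat13} and \cite{Ish19}. Our compactifications are built on this model. They cannot be K\"ahler in general, since $G/H$ may already be a Calabi--Eckmann manifold.

\subsection{Outline of the results}

\subsubsection*{The obstructions}

Conditions (a) and (b) follow, by standard arguments, from the meromorphic extension of the Tits fibration. Condition (c) comes from large-scale geometry. A compactification forces the homotopy class of an orbit segment to grow at most linearly with the length of the corresponding path in the group. On the other hand, a nilpotent one-parameter subgroup moves away from the identity at sublinear speed, so it cannot wind around an essential torus. The use of rotation vectors against distortion is familiar in dynamics (see \cite{FH06}). The relation between linearity of a Lie group and distortion of its fundamental group appears in \cite{CMPS11}.

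\subsubsection*{The construction}

Under (a) and (b), we extend the action to a holomorphic action of a linear algebraic group. We then write $G/H$ as the quotient of an algebraic homogeneous space by an analytic group $\Lambda$ whose identity component is commutative. Condition (c) allows us to test the properness of the action of $\Lambda$ on its semisimple part. This part is handled by the LVM construction, and the remaining directions are compactified projectively.

\subsubsection*{Discrete isotropy}

We do not obtain a criterion when $H$ has infinitely many components. The metric argument still gives a necessary condition.

\begin{TheoremIntro}\label{I3}
(Theorem \ref{Discrete}) Let $\Gamma$ be a discrete subgroup of $G$. If $G/\Gamma$ has an equivariant compactification, then $\Gamma$ is finitely generated and is an equivariant coarse Lipschitz retract of $G$. In particular, it is undistorted.
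\end{TheoremIntro}

For $\mathrm{SL}(2,\C)$, this gives back the necessity part of Guillot's theorem. For semisimple groups, Kapovich and Leeb \cite{KL18} reach the same conclusion from a different hypothesis, namely a proper cocompact action on a suitable domain of the maximal Satake compactification.

\section{Complex homogeneous manifolds}

\subsection{Definitions and examples}

Throughout the paper, $G$ is a connected complex Lie group and $\tG$ is its universal covering. We write $\fr$ for the radical of $\fg$ and $\oG$ for the Zariski closure of $\Ad(G)$ in $\mathrm{GL}(\fg)$. The closed complex subgroup $H$ has finitely many components. We set $U=G/H$, with base point $o$, and
$$
F=N/H^0,\qquad O=\Ad(G)\fh\subset \Gr(\fg).
$$

\begin{Definition}
Let $W$ be a connected complex manifold with a holomorphic action of $G$. An \textbf{equivariant compactification} of $W$ is a compact connected complex manifold $X$ with a holomorphic action of $G$, together with an equivariant isomorphism from $W$ onto the complement of a proper analytic subset of $X$.
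\end{Definition}

For $W=U$, it is enough to ask that $U$ be an open orbit in $X$. Indeed, the points where $\fg$ does not span the tangent space then form a proper analytic subset. Its complement is connected and is a union of open orbits, so it equals $U$.

\begin{Example}\label{Independence}
In each of the following cases, exactly one condition of Theorem \ref{I1} fails.
\begin{itemize}
\item The group generated on $\C^2$ by the fields $\partial_t$, $\partial_w$, $e^t\partial_w$, $e^{\sqrt2t}\partial_w$ violates (a). Here $O$ is the curve $t\mapsto[1:e^t:e^{\sqrt2t}]$ in a projective plane.
\item The group generated on $\C^2$ by $\partial_t$, $\partial_w$, $e^t\partial_w$ violates (b). Here $N/H=2i\pi\Z\times\C$.
\item The quotient of the complex Heisenberg group $\mathrm{Heis}$ by the subgroup $\Z$ of its center $\C$, acting on itself, violates (c).
\end{itemize}
\end{Example}

\subsection{Classical tools}

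We collect the results that we use without proof.

\begin{TheoremLetter}\label{Resolution}
(\cite{BM97}, \cite{Wlo09}) Let $Z$ be a reduced compact complex space, respectively an algebraic variety. Let $W$ be a smooth dense Zariski open subset. There is a proper modification $Z'\to Z$, which is an isomorphism over $W$, such that $Z'$ is smooth and $Z'\setminus W$ is a divisor with simple normal crossings. It can be chosen so that every holomorphic, respectively algebraic, group action on $Z$ preserving $W$ lifts to $Z'$.
\end{TheoremLetter}

In particular, allowing singular compactifications does not change the problem.

\begin{TheoremLetter}\label{Chevalley}
(Chevalley, see \cite{Bor91}, Chapter II) Let $A$ be a linear algebraic group.
\begin{enumerate}[label=(\roman*)]
\item The quotient of $A$ by an algebraic subgroup is an orbit in the projective space of a rational $A$-module.
\item A connected complex Lie subgroup of $A$ has the same derived Lie algebra as its Zariski closure. Hence it contains the commutator subgroup of this closure, and is normal in it.
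\end{enumerate}
\end{TheoremLetter}

\begin{TheoremLetter}\label{Compact}
(\cite{Hoc65}, Chapter XV) In a Lie group with finitely many components, every compact subgroup is contained in a maximal one. The inclusion of a maximal compact subgroup is a homotopy equivalence.
\end{TheoremLetter}

\begin{TheoremLetter}\label{Linear}
(\cite{Hoc65}, Chapter XVIII) Consider a connected real Lie group with radical $R$. Assume that its Levi subgroups are real-linear, and that $[R,R]$ is closed and has no non-trivial compact subgroup. Then the group is real-linear.
\end{TheoremLetter}

We also use the vanishing of $\pi_2$ for Lie groups, and the following description of nilpotent elements.

\begin{Remark}\label{Nilpotent}
Let $\fs$ be a Levi subalgebra of $\fg$, so that $[\fg,\fg]=\fs\oplus[\fg,\fr]$. A nilpotent element of $\fg$ lies in $\C e+[\fg,\fr]$ for some nilpotent $e\in\fs$. In a real or complex finite-dimensional representation of $\fg$, the ideal $[\fg,\fr]$ kills every composition factor. Therefore all the elements of $\C e+[\fg,\fr]$ act nilpotently. By Engel's theorem, this subalgebra is nilpotent.
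\end{Remark}

\section{Obstructions to compactification}

\subsection{The Tits fibration}

Let $X$ be an equivariant compactification of $U$, and let $\fg_x$ be the isotropy algebra of a point $x$. The set of pairs $(x,E)$ in $X\times\Gr(\fg)$ such that $E\subset\fg_x$ and $\dim E=\dim\fh$ is analytic. Over $U$, it is the graph of $x\mapsto\fg_x$. The closure $X'$ of this graph is thus an irreducible compact complex space. It contains $U$ as a Zariski open subset and has an equivariant holomorphic map
$$
\tau:X'\longrightarrow\Gr(\fg).
$$

\begin{Proposition}\label{NecessaryAB}
If $U$ has an equivariant compactification, then (a) and (b) hold.
\end{Proposition}

\begin{proof}
By the theorems of Remmert and Chow, $\tau(X')$ is a projective variety. Its dimension is the generic rank of $\tau$, which is $\dim O$. It is stable under $\Ad(G)$, hence under $\oG$, so that $\dim\oG\fh=\dim O$. Since $\Ad(G)$ is normal in $\oG$, all its orbits in $\oG\fh$ have this dimension and are open. As $\oG\fh$ is connected, we get $O=\oG\fh$, which is (a).

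The manifold $N/H$ is Zariski open in the compact analytic set $\tau^{-1}(\fh)$. It therefore has finitely many components, and so does $N$.
\end{proof}

\subsection{Distortion of nilpotent elements}

We fix a right-invariant Riemannian metric on $\tG$ and write $|g|$ for the distance from $g$ to the identity. By subadditivity, the limit
$$
\|u\|=\lim_{t\to+\infty}\frac{|\exp(tu)|}{t}
$$
exists for every $u\in\fg$. It is invariant under $\Ad(G)$ and satisfies $\|cu\|=|c|\,\|u\|$ for $c\in\R$. The next lemma is a weak form of known distortion estimates (see \cite{Osi02}). We include a proof.

\begin{Lemma}\label{Distortion}
If $v$ is nilpotent, then $\|v\|=0$.
\end{Lemma}

\begin{proof}
Let $\fm$ be a nilpotent complex subalgebra of $\fg$.

\textbf{Step 1: $\|\cdot\|$ is a real seminorm on $\fm$.}
Let $u,u'\in\fm$. Consider the simply connected free nilpotent real Lie group on two generators $x,y$, of the same class as $\fm$. It has a homomorphism to $\tG$ whose differential sends $x,y$ to $u,u'$. Write
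$$
\exp(x+y)=\big(\exp(x/k)\exp(y/k)\big)^kz_k.
$$
By the Lie product formula, $z_k$ tends to the identity. By the Chow--Rashevskii theorem, it is joined to the identity by a path of length $\varepsilon_k\to0$ tangent to the right-invariant plane field spanned by $x,y$. The automorphism that multiplies $x$ and $y$ by $t$ multiplies the length of this path by $t$. Passing to $\tG$, we obtain
$$
|\exp(t(u+u'))|\leq k\,|\exp(tu/k)|+k\,|\exp(tu'/k)|+C\varepsilon_kt,
$$
where $C$ depends only on $u,u'$. Divide by $t$, let $t\to+\infty$, then let $k\to+\infty$. This gives $\|u+u'\|\leq\|u\|+\|u'\|$.

\textbf{Step 2: if $\xi\in\fg$ normalizes $\fm$ and $u\in\fm$, then $\|[\xi,u]\|=0$.}
The map $z\mapsto\Ad(\exp z\xi)u$ from $\C$ to $\fm$ is holomorphic and has constant seminorm. Its projection to the quotient of $\fm$ by the null space of the seminorm is harmonic and bounded, hence constant. We differentiate at $z=0$.

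\textbf{Step 3: conclusion.}
Put $\fm_0=[\fg,\fr]$. By Remark \ref{Nilpotent}, $v$ lies in a nilpotent algebra $\C e+\fm_0$. By Step 1, it suffices to span this algebra over $\R$ by vectors on which $\|\cdot\|$ vanishes. The Jacobson--Morozov theorem gives $\xi\in\fs$ with $[\xi,e]=e$, so Step 2 takes care of $\C e$. Let $\fc$ be a Cartan subalgebra of $\fr$. We have $\fr=\fc+[\fr,\fr]$ and $[\fs,\fr]=[\fs,[\fs,\fr]]$, whence
$$
\fm_0=[\fc,\fc]+[\fg,\fm_0].
$$
We conclude by applying Step 2 to the nilpotent algebras $\fc$ and $\fm_0$.
\end{proof}

\subsection{A metric on the open part}

The group $\tG$ acts on every covering of a manifold on which $G$ acts.

\begin{Proposition}\label{Metric}
Assume that $W$ has an equivariant compactification. Then $W$ carries a Riemannian metric with the following property. Let $W'$ be a connected Galois covering, with group $\Pi$, of a finite covering of $W$, and equip it with the lifted metric. Then
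\begin{enumerate}[label=(\roman*)]
\item the group $\Pi$ is finitely generated and its orbit maps $\Pi\to W'$ are quasi-isometries,
\item the orbit maps $\tG\to W'$ are Lipschitz.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Theorem \ref{Resolution}, we can write $W=X\setminus D$, where $D$ is an invariant divisor with simple normal crossings. Let $\widehat X$ be the real oriented blow-up of $X$ along the components of $D$. Over a chart where $D=\{z_1\cdots z_k=0\}$, it is obtained by replacing $z_j$, for $j\leq k$, with its polar coordinates $(r_j,\theta_j)\in[0,+\infty)\times\R/2\pi\Z$. It is a compact manifold with corners whose interior is $W$. We take any Riemannian metric on $\widehat X$ and restrict it to $W$.

The inclusion of $W$ in $\widehat X$ is a homotopy equivalence, so $W'$ is the interior of a covering of $\widehat X$. The group $\Pi$ acts on this covering properly, cocompactly and by isometries. Assertion (i) is the \v Svarc--Milnor lemma.

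The holomorphic vector fields given by $\fg$ are tangent to $D$. In a chart as above, they read
$$
\sum_{j\leq k}a_jz_j\partial_{z_j}+\sum_{j>k}a_j\partial_{z_j},
$$
with $a_j$ holomorphic. For $j\leq k$, their real flows satisfy $\dot r_j=r_j\,\mathrm{Re}\,a_j$ and $\dot\theta_j=\mathrm{Im}\,a_j$. Hence these fields extend smoothly to $\widehat X$ and are bounded. The velocity of a path $g(t)w$ is the value of the field associated with $\dot g(t)g(t)^{-1}$. This proves (ii).
\end{proof}

\subsection{The third condition}

The fundamental group of $F$ need not inject into that of $G/H^0$. We correct this by a change of base in the Tits fibration.

\begin{Proposition}\label{NecessaryC}
If $U$ has an equivariant compactification, then (c) holds.
\end{Proposition}

\begin{proof}
Suppose that $v\in\fn\setminus\fh$ is nilpotent and that the closure $K$ of the image of $\exp(\R v)$ in $F$ is compact. Then $K$ is a non-trivial real torus. The adjoint action of $\exp(\R v)$ on $\fn/\fh$ is unipotent and bounded, hence trivial, so $K$ is central in $F^0$. Since $\pi_2(F^0/K)=0$, the group $\pi_1(K)$ injects into $\pi_1(F^0)$.

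Let $\overline N$ be the stabilizer of $\fh$ in $\oG$. By Proposition \ref{NecessaryAB}, we have $G/N=O=\oG/\overline N$. The group $E=\exp(\C\ad v)$ is a unipotent algebraic subgroup of $\overline N$, and is contractible. We denote by $W$ and $W_1$ the components of the base points in the fiber products
$$
U\times_O(\oG/E)\qquad\text{and}\qquad (G/H^0)\times_O(\oG/E).
$$
These are complex manifolds with a diagonal action of $G$, and $W_1$ is a finite covering of $W$.

\textbf{Step 1: $W$ has an equivariant compactification.}
By Theorem \ref{Chevalley}, the variety $\oG/E$ is open in a projective $\oG$-variety $Z$. Replacing $Z$ with the closure of a graph, we may assume that $\oG/E\to O$ extends to a morphism $Z\to\Gr(\fg)$. Then $W$ is a connected component of a Zariski open subset of the compact space $X'\times_{\Gr(\fg)}Z$. We apply Theorem \ref{Resolution} to its closure.

\textbf{Step 2: $\Pi=\pi_1(W_1)$ is abelian and contains $\pi_1(K)$.}
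The group $G\times\overline N$ acts on $(G/H^0)\times_O\oG$ by
$$
(g,n)\cdot(x,a)=(gx,\Ad(g)\,a\,n^{-1}).
$$
This action is transitive and its isotropy group, isomorphic to $H^0$, is connected. So the fundamental group of a component is a quotient of that of a Lie group, and is abelian. Dividing by $E$ does not change it.

Next, $(G/H^0)\times_O(\oG/E)$ is a principal $F$-bundle over $\oG/E$. We identify $F$ with the fiber through the base point $w$. Since $\pi_2(\oG/E)=\pi_2(\oG)=0$, the group $\pi_1(F^0)$ injects into $\Pi$.

\textbf{Step 3: contradiction.}
Let $W'$ be the universal covering of $W_1$, with the metric of Proposition \ref{Metric}, and let $w'$ be a lift of $w$. The inclusion of $K$ in $W_1$ lifts to a $\pi_1(K)$-equivariant map $\Lie K\to W'$ sending $0$ to $w'$. Subgroups of finitely generated abelian groups are undistorted, so this map is a quasi-isometric embedding.

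The group $\exp(\R v)$ fixes the base point of $\oG/E$. Hence $t\mapsto\exp(tv)w$ is the one-parameter subgroup of $K$ defined by $v$, which is non-trivial. Therefore the distance from $w'$ to $\exp(tv)w'$ grows linearly in $t$. But this distance is $o(t)$ by Proposition \ref{Metric} (ii) and Lemma \ref{Distortion}.
\end{proof}

\section{Quotients of LVM type}

\subsection{The toric case}

Let $T$ be an algebraic torus. We write $\ft$ for its Lie algebra, $\ft_c$ for the Lie algebra of its maximal compact subgroup, and $L$ for its lattice of cocharacters. We define $\Log:T\to L_\R$ by $\langle\chi,\Log t\rangle=-\ln|\chi(t)|$ for every character $\chi$. The kernel of its differential is $\ft_c$.

Let $\Phi$ be a finite group acting on $T$ by automorphisms. Let $\ell$ be a $\Phi$-invariant real subspace of $L_\R$, and let $q:L_\R\to L_\R/\ell$ be the projection. The subspace $\ell$ need not have an invariant rational complement. The next lemma provides a piecewise linear substitute.

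\begin{Lemma}\label{Fan}
There is a finite $\Phi$-invariant rational fan $\Sigma$ in $L_\R$ such that $q$ maps its support $|\Sigma|$ bijectively onto $L_\R/\ell$.
\end{Lemma}

\begin{proof}
If $\ell=L_\R$, we take $\Sigma=\{0\}$. Otherwise, let $A$ be a finite generating set of $L$ that is stable under $\Phi$ and under $-1$. The convex hull of $q(A)$ is a polytope containing $0$ in its interior. For a proper non-empty face $f$, let $n_f$ be the sum of the elements of $A$ whose image lies in $f$. Then $q(n_f)$ is a positive multiple of a point in the relative interior of $f$.

Let $\Sigma$ consist of the cones spanned by $n_{f_1},\dots,n_{f_k}$, for all chains $f_1\subsetneq\dots\subsetneq f_k$. Their images are the cones over a barycentric subdivision of the boundary of the polytope, so they form a complete simplicial fan. Hence $q$ is injective on each cone of $\Sigma$. Moreover, two points of $|\Sigma|$ with the same image lie in the cone of a common subchain, and are therefore equal. It follows that $\Sigma$ is a fan with the required properties.
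\end{proof}

Let $Y$ be the toric variety of $\Sigma$. The action of $\Phi$ on $T$ extends to $Y$. The following statement is the mechanism behind LVM manifolds (see \cite{PU12}, \cite{Bat13}, \cite{Ish19}). We prove it in the form that we need.

\begin{Lemma}\label{Toric}
Let $\rho$ be a continuous homomorphism from a Lie group $\Delta$ to $T$ such that $\Log\circ\rho$ is an isomorphism onto $\ell$. Then $\Delta$ acts properly and cocompactly on $Y$.
\end{Lemma}

\begin{proof}
On a compact subset of the affine chart $Y_\sigma$ of a cone $\sigma$, the characters $\chi_i$ generating the dual monoid are bounded. A polyhedron of the form $\{x:\langle\chi_i,x\rangle\geq-C\text{ for all }i\}$ lies within bounded distance of $\sigma$. So, for every compact set $K\subset Y$, the set $\Log(K\cap T)$ lies within bounded distance of $|\Sigma|$.

Let $K'$ be a compact neighborhood of $K$, and assume that $\rho(\delta)K$ meets $K$. Since $T$ is dense, $\rho(\delta)(K'\cap T)$ meets $K'\cap T$. Thus
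$$
\Log\rho(\delta)=s'-s+O(1),\qquad s,s'\in|\Sigma|,
$$
with a bound that depends only on $K'$. Applying $q$ gives $q(s')-q(s)=O(1)$. The inverse of $q$ on $|\Sigma|$ is continuous and piecewise linear, hence Lipschitz. So $s'-s$ is bounded, and $\delta$ stays in a compact set. The action is proper.

Let $Y_1$ be the union over $\sigma$ of the compact sets $\{y\in Y_\sigma:|\chi_i(y)|\leq1\text{ for all }i\}$. It contains $\Log^{-1}|\Sigma|$. Since $\ell+|\Sigma|=L_\R$, the set $\rho(\Delta)Y_1$ contains $T$. It is closed by properness, so it equals $Y$.
\end{proof}

\subsection{The homogeneous case}

Let $\bG$ be a connected linear algebraic group. Let $J$ be an algebraic subgroup, and let $I_1$ be a connected normal algebraic subgroup of $J$. The group $M=J/I_1$ acts freely on the right on $P=\bG/I_1$. We assume that $M^0=T\times V_0$, where $T$ is a torus and $V_0$ is a vector group. We write $a_T$ for the component in $T$ of $a\in M^0$. The finite group $\Phi=M/M^0$ acts on $T$ by conjugation.

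\begin{Lemma}\label{Torsor}
There are a projective $\bG$-variety $B$, a $\bG$-equivariant algebraic principal $T$-bundle $Q\to B$, and a $\bG$-equivariant morphism $f:P\to Q$ such that $f(pa)=f(p)a_T$ for $a\in M^0$.
\end{Lemma}

\begin{proof}
Let $\chi$ be a character of $T$, seen as a character of $J^0$. By Theorem \ref{Chevalley}, the variety $\bG/J^0$ has an ample homogeneous line bundle. A large power of this bundle has a non-zero section, and so does its twist by $\chi$. These sections are regular functions on $\bG$ that are eigenvectors for the right translations by $J^0$. We thus obtain finite-dimensional $\bG$-modules $E,E'$ and $J^0$-eigenvectors $e\in E$, $e'\in E'$ whose weights have quotient $\chi$.

The quotient $Q_\chi$ of $(E\setminus\{0\})\times(E'\setminus\{0\})$ by the diagonal action of $\C^*$ is a principal $\C^*$-bundle over $\PP(E)\times\PP(E')$. The map $gI_1\mapsto[ge,ge']$ from $P$ to $Q_\chi$ is well defined, and it transforms under $M^0$ by $\chi$. We take the product over a basis of characters.
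\end{proof}

\begin{Proposition}\label{Partial}
Let $\Lambda$ be a closed complex subgroup of $M$ that has finitely many components and meets every component of $M$. Assume that
$$
\Lie\Lambda\cap(\ft_c\oplus V_0)=0.
$$
Then $P$ is a dense open subset of a smooth algebraic $(\bG\times M)$-variety $\Omega$ on which $\Lambda$ acts properly and cocompactly, and on which $\Lambda^0$ acts freely.
\end{Proposition}

\begin{proof}
The homomorphism $a\mapsto\Log a_T$ from $\Lambda^0$ to $L_\R$ has injective differential. It is therefore an isomorphism onto a subspace $\ell$. This subspace is $\Phi$-invariant because $\Lambda$ meets every component of $M$. Let $Y$ be the toric variety given by Lemma \ref{Fan}.

\textbf{Step 1: a bundle on which the whole of $M$ acts.}
With the notation of Lemma \ref{Torsor}, let $Q'$ be the set of maps $u:M\to Q$ such that $u(ma)=u(m)a_T$ for $a\in M^0$. It is a principal bundle over $B^\Phi$, whose group $T'=\mathrm{Map}(\Phi,T)$ acts pointwise. The group $\bG$ acts on the values of $u$. The group $M$ acts on the right by $(u\cdot a)(m)=u(am)$. The morphism
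$$
f':P\longrightarrow Q',\qquad f'(p)(m)=f(pm),
$$
is equivariant for both actions. An element $a\in M^0$ acts on $Q'$ as the element $m\mapsto m^{-1}a_Tm$ of $T'$.

\textbf{Step 2: a bundle with fiber $Y$.}
Define
$$
\nu:T'\longrightarrow T,\qquad\nu(\eta)=\prod_{m\in\Phi}m\,\eta(m)\,m^{-1}.
$$
Let $\Omega'$ be the quotient of $Q'\times Y$ by the relation $(u\eta,y)\sim(u,\nu(\eta)y)$. It is a bundle over $B^\Phi$ with fiber $Y$ and structure group $T$. For $a\in M$, put $\eta^a(m)=\eta(am)$. We have $(u\eta)\cdot a=(u\cdot a)\eta^a$ and $\nu(\eta^a)=a^{-1}\nu(\eta)a$. Hence the formula
$$
[u,y]\cdot a=[u\cdot a,\ a^{-1}ya]
$$
defines an action of $M$ on $\Omega'$, where $y\mapsto a^{-1}ya$ is the extension to $Y$ of the conjugation on $T$. The map $p\mapsto[f'(p),1]$ from $P$ to $\Omega'$ is $(\bG\times M)$-equivariant.

An element $a\in M^0$ preserves each fiber of $\Omega'$ and acts on it as $a_T^{|\Phi|}$. Since $B^\Phi$ is compact, Lemma \ref{Toric} shows that $\Lambda^0$ acts properly and cocompactly on $\Omega'$. So does $\Lambda$.

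\textbf{Step 3: the remaining directions.}
By Theorem \ref{Chevalley}, $P$ is a dense open subset of a projective $(\bG\times M)$-variety $\overline P$. The closure in $\overline P\times\Omega'$ of the graph of $P\to\Omega'$ contains $P$ as a dense open subset. Let $\Omega$ be its resolution given by Theorem \ref{Resolution}. The projection $\Omega\to\Omega'$ is proper and equivariant, so $\Lambda$ acts properly and cocompactly on $\Omega$. The stabilizers in $\Lambda^0\cong\ell$ are compact, hence trivial.
\end{proof}

\section{Construction of the compactifications}

\subsection{An algebraic group acting on the open orbit}

We first adjoin a torus to $\tG$ in order to make it algebraic. This is the classical splitting construction (compare \cite{HM61}). What has to be checked is that the torus can be chosen to act on $U$.

Let $R$ be the radical of $G$, and let $K_0$ be a maximal compact subgroup of $R$. It is a real torus. Its inclusion extends to a holomorphic homomorphism $\iota:T_0\to G$, where the algebraic torus $T_0$ is the complexification of $K_0$. We fix a maximal torus $T_1$ of the radical of $\oG$ that contains $\Ad(\iota(T_0))$. It acts by automorphisms on $\fg$, hence on $\tG$.

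\begin{Lemma}\label{Splitting}
\begin{enumerate}[label=(\roman*)]
\item Let $S\to T_1$ be a surjective homomorphism of algebraic tori. Then $\tG\rtimes S$ is isomorphic to a linear algebraic group, and its derived Lie algebra is $[\fg,\fg]$.
\item The action of $T_1$ descends to $G$ and fixes $\iota(T_0)$ pointwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The torus $T_1$ is central in a maximal reductive subgroup of $\oG$, so it commutes with a Levi subalgebra of $\Lie\oG$. By Theorem \ref{Chevalley}, this subalgebra lies in $\ad\fg$. The derived algebra $\fs$ of its preimage in $\fg$ is a Levi subalgebra of $\fg$, and $T_1$ fixes it pointwise. By Zariski density, $T_1$ preserves $\fr$ and acts trivially on $\fr/[\fg,\fr]$. Thus $[\Lie S,\fg]\subset[\fg,\fr]$, which gives the assertion on the derived algebra.

For $x\in\fr$, the endomorphism $\ad x$ is the sum of an element $\delta(x)$ of $\Lie T_1$ and an element of the Lie algebra of the unipotent radical of $\oG$. The linear map $\delta$ vanishes on $[\fg,\fr]$. Using a linear section of $\Lie S\to\Lie T_1$, we regard it as a map to $\Lie S$. The subspace
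$$
\fu=\{x-\delta(x):x\in\fr\}\subset\fg\rtimes\Lie S
$$
contains $[\fg,\fr]$, and its brackets with $\fg\rtimes\Lie S$ lie in $[\fg,\fr]$. It is therefore an ideal. It consists of $\ad$-nilpotent elements and is complementary to $\fs\oplus\Lie S$.

Let $G_\fu$ be the unipotent group with Lie algebra $\fu$, and let $G_\fs$ be the simply connected group with Lie algebra $\fs$. The linear algebraic group $G_\fu\rtimes(G_\fs\times S)$ has the same Lie algebra as $\tG\rtimes S$. Both are the quotient of their common universal covering by the kernel of $\exp:\Lie S\to S$, so they are isomorphic.

(ii) Let $z$ be in the kernel of $\tG\to G$. Its centralizer in the algebraic group $\tG\rtimes T_1$ is an algebraic subgroup. It contains $\tG$, so its image in $\mathrm{GL}(\fg)$ is the whole of $\oG$. It also contains the kernel of the action on $\fg$. Hence $z$ is central, and the action of $T_1$ descends to $G$.

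Let $x\in d\iota(\Lie T_0)$ and $t\in T_1$. Since $t$ commutes with $\ad x$, the vector $tx-x$ lies in the center of $\fg$, which $\oG$ fixes pointwise. So $t\mapsto tx-x$ is an algebraic homomorphism from a torus to a vector group, and it vanishes.
\end{proof}

\begin{Proposition}\label{Envelope}
Assume (a) and (b). There is a connected linear algebraic group $\bG$, containing $\tG$ as a normal subgroup, with the following properties. Its derived Lie algebra is $[\fg,\fg]$, and the action of $\tG$ on $U$ extends to a holomorphic action of $\bG$ whose isotropy groups have finitely many components.
\end{Proposition}

\begin{proof}
Let $N^+$ be the stabilizer of $\fh$ in $G\rtimes T_1$. By (a), the projection $\varphi:N^+\to T_1$ is onto. Its kernel is $N$. By (b), the group $N^+$ has finitely many components and the image of $\pi_1(N^+)$ has finite index in $\pi_1(T_1)$.

Let $K_H$ be a maximal compact subgroup of $H$, and let $K^+$ be a maximal compact subgroup of $N^+$ containing it. By Theorem \ref{Compact}, $\varphi(K^+)$ is the maximal compact subgroup of $T_1$. The differential of $\varphi$ is invariant under $\Ad(K^+)$. Averaging over $K^+$ shows that the identity component of the center of $K^+$ has the same image as $K^+$. We choose a real subtorus of this center that maps onto $\varphi(K^+)$ with finite kernel. Its complexification $S$ comes with a holomorphic homomorphism $j:S\to N^+$, and $\varphi\circ j:S\to T_1$ is an isogeny.

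The group $j(S)$ normalizes $H^0$ and centralizes $K_H$. So it normalizes $H=K_HH^0$. Consider
$$
G\rtimes S=(G\rtimes T_1)\times_{T_1}S.
$$
Its subgroup $S_j=\{(j(s),s)\}$ is complementary to $G$ and normalizes $H$. Hence $U=(G\rtimes S)/HS_j$, and $HS_j$ has finitely many components.

We set $\bG=\tG\rtimes(T_0\times S)$, where $T_0$ acts through $\Ad\circ\iota$. By Lemma \ref{Splitting}, this group is linear algebraic, and the covering map $\tG\to G$ together with $\iota$ defines a surjective homomorphism $\bG\to G\rtimes S$. The group $\pi_1(G/R)$ is finite, so the image of $\pi_1(T_0)=\pi_1(R)$ has finite index in $\pi_1(G)$. The kernel of $\bG\to G\rtimes S$ therefore has finitely many components, and so does the preimage of $HS_j$.
\end{proof}

\subsection{The open orbit as a quotient}

We now assume (a), (b) and (c). Let $\bG$ be given by Proposition \ref{Envelope}. Let $\bH$ be the isotropy group of $o$, so that $\Lie\bH\cap\fg=\fh$. We denote by $J$ the Zariski closure of $\bH$, and by $I$ the largest connected algebraic subgroup of $\bG$ contained in $\bH$.

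The group $I$ is normal in $J$ and contains $[J^0,J^0]$ by Theorem \ref{Chevalley}. Hence
$$
J^0/I=T\times V,
$$
where $T$ is a torus and $V$ is a vector group. Let $\lambda\subset\ft\oplus V$ be the Lie algebra of the closed subgroup $\bH^0/I$. It projects onto $V$, by Zariski density. The maximality of $I$ gives
\begin{equation}\label{Maximality}
\lambda\cap V=0\qquad\text{and}\qquad\lambda\cap\ft_c=0.
\end{equation}
Indeed, a complex line in $V$ is an algebraic subgroup. A non-zero vector of $\lambda\cap\ft_c$ would produce a compact subtorus of $\bH^0/I$, whose complexification is again an algebraic subgroup contained in $\bH^0/I$.

Let $A$ be the largest algebraic quotient of $\bG$ that is a vector group, and let $A_I$ be the image of $I$ in $A$. Let $V_0$ be the kernel of the induced linear map $V\to A/A_I$. The next lemma is the only step of the construction that uses (c).

\begin{Lemma}\label{Transverse}
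We have $\lambda\cap(\ft_c\oplus V_0)=0$.
\end{Lemma}

\begin{proof}
Let $\kappa+v\in\lambda$, with $\kappa\in\ft_c$ and $v\in V_0$. Lift $v$ to an element $x$ of the Lie algebra of the unipotent radical of $J^0$. The image of $x$ in $A$ belongs to $A_I$. The unipotent radical of $I$ maps onto $A_I$ and is contained in that of $J^0$. We can therefore choose $x$ with zero image in $A$.

The abelianization of $\bG$ is the product of $A$ and a torus, and $x$ generates a unipotent subgroup. So $x$ lies in the derived algebra $[\fg,\fg]$, and it is a nilpotent element of $\fg$. The group $J$ normalizes $\Lie\bH$ and $\fg$, hence it normalizes $\fh$. Thus $x\in\fn$.

The orbit map $J^0/I\to U$ is constant on the cosets of $\bH^0/I$. Hence
$$
\exp(tx)\,o=\exp(-t\kappa)\,o\qquad\text{for }t\in\R.
$$
This curve is relatively compact in $U$ and lies in the closed subset $N/H$, of which $F$ is a finite covering. By (c), we get $x\in\fh$. So $v\in\lambda$, and (\ref{Maximality}) gives first $v=0$ and then $\kappa=0$.
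\end{proof}

It remains to remove the directions of $V$ that lie outside $V_0$. Composing $\bG\to A/A_I$ with a linear projection onto the image of $V$, we get an algebraic homomorphism
$$
\psi:\bG\longrightarrow V/V_0
$$
that extends the natural map $J^0\to V/V_0$. In particular, the finite group $\Phi=J/J^0$ acts trivially on $V/V_0$. It preserves $\lambda$, because $J=\bH J^0$. Therefore
$$
\lambda_0=\lambda\cap(\ft\oplus V_0)
$$
has a complement in $\lambda$ that is fixed pointwise by $\Phi$. We write this complement as $\{\beta(v)+v:v\in V_1\}$. Here $V_1$ is a complement of $V_0$ in $V$, the map $\beta:V_1\to\ft$ is linear, and $\Phi$ fixes $V_1$ and $\beta(V_1)$ pointwise. We identify $V/V_0$ with $V_1$.

Let $I_1$ be the preimage of $V_1$ in $J^0$. It is a connected normal algebraic subgroup of $J$. We put
$$
P=\bG/I_1,\qquad M=J/I_1,\qquad\bG_*=\ker\psi,\qquad\bH_*=\bH\cap\bG_*,
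$$
and we denote by $\Lambda$ the image of $\bH_*$ in $M$. We have $M^0=T\times V_0$. The formula $\vartheta(g)=\exp(-\beta(\psi(g)))$ defines a holomorphic homomorphism from $\bG$ to the center of $M$.

\begin{Lemma}\label{Quotient}
The group $\Lambda$ satisfies the hypotheses of Proposition \ref{Partial}. Moreover, $U$ is isomorphic to $P/\Lambda$, and the action of $\bG$ on $U$ is induced by the action
$$
g*p=g\,p\,\vartheta(g)
$$
on $P$.
\end{Lemma}

\begin{proof}
We have $\psi(I_1)=\psi(\bH^0)=V_1$ and $I_1\cap\bG_*=I$. It follows that
$$
P=\bG_*/I,\qquad M=(J\cap\bG_*)/I,\qquad\Lambda=\bH_*/I,\qquad U=\bG_*/\bH_*=P/\Lambda.
$$
So $\Lambda$ is closed in $M$. Its Lie algebra is $\lambda_0$, to which Lemma \ref{Transverse} applies. Since $\bH/\bH_*=V_1$ is contractible, the components of $\bH_*$ correspond bijectively to those of $\bH$. Hence $\Lambda$ has finitely many components and meets every component of $M$.

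The projection $P\to U$ sends $xI_1$ to $xo$ for $x\in\bG_*$. Let $g\in\bG$ and $v=\psi(g)$. Choose $h\in\bH^0$ whose class modulo $I$ is $\exp(\beta(v)+v)$. Then $\psi(h)=v$, and the class of $h^{-1}$ in $M$ is $\vartheta(g)$. For $x\in\bG_*$, we get $g*(xI_1)=gxh^{-1}I_1$, with $gxh^{-1}\in\bG_*$. This point projects to $gxh^{-1}o=gxo$.
\end{proof}

\subsection{The criterion}

\begin{Theorem}\label{Criterion}
The manifold $U=G/H$ has an equivariant compactification if and only if conditions (a), (b) and (c) hold.
\end{Theorem}

\begin{proof}
The conditions are necessary by Propositions \ref{NecessaryAB} and \ref{NecessaryC}.

Assume that they hold. Lemma \ref{Quotient} and Proposition \ref{Partial} give a smooth variety $\Omega\supset P$ on which $\Lambda^0$ acts freely, properly and cocompactly. So $\Omega/\Lambda^0$ is a compact connected complex manifold. Its quotient $\Omega/\Lambda$ by a finite group is a normal compact complex space, which contains $P/\Lambda=U$ as a smooth dense Zariski open subset.

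The formula $g*\omega=g\,\omega\,\vartheta(g)$ defines a holomorphic action of $\bG$ on $\Omega$. It commutes with $\Lambda$, because $\vartheta$ takes central values. It therefore descends to $\Omega/\Lambda$, where it extends the given action on $U$. We restrict it to $\tG$. The kernel of $\tG\to G$ acts trivially on the dense subset $U$, hence everywhere. So $G$ acts on $\Omega/\Lambda$, and Theorem \ref{Resolution} concludes the proof.
\end{proof}

\begin{Remark}
The three conditions depend only on $G$ and $\fh$. Hence $G/H$ has an equivariant compactification if and only if $G/H^0$ has one. If $G$ is linear algebraic, then (a) and (b) always hold, whether or not $H$ is algebraic, and (c) is the only obstruction.
\end{Remark}

\section{Lie groups and their discrete quotients}

We first specialize the criterion to the translations of a group.

\begin{Theorem}\label{Groups}
Let $G$ be a connected complex Lie group.
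\begin{enumerate}[label=(\roman*)]
\item It has a $G$-equivariant compactification if and only if it is real-linear.
\item It has a $(G\times G)$-equivariant compactification if and only if it is real-linear, $\Ad(G)$ is algebraic, and its center has finitely many components.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) For $H=\{1\}$, conditions (a) and (b) are automatic, and (c) becomes
\begin{itemize}
\item[$(*)$] for every non-zero nilpotent $v$, the group $\exp(\R v)$ is not relatively compact in $G$.
\end{itemize}
In a faithful real representation, such a $v$ acts as a non-zero nilpotent endomorphism by Remark \ref{Nilpotent}. So it generates an unbounded group, and a real-linear group satisfies $(*)$.

Conversely, assume $(*)$. The nilradical $R_1$ of $G$ is a closed connected nilpotent subgroup containing $[R,R]$. Its maximal compact subgroup $K$ is central in $R_1$, and $R_1/K$ is simply connected. By $(*)$, we have $[\fr,\fr]\cap\Lie K=0$. Connected Lie subgroups of $R_1/K$ are closed and simply connected, so $[R,R]\to R_1/K$ is a closed embedding. Hence $[R,R]$ is closed and has no non-trivial compact subgroup. Connected complex semisimple groups are linear, so Theorem \ref{Linear} shows that $G$ is real-linear.

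(ii) We apply Theorem \ref{Criterion} to the diagonal subgroup of $G\times G$. The orbit of its Lie algebra is the set of graphs of the elements of $\Ad(G)$. Thus (a) means that $\Ad(G)=\oG$. The normalizer consists of the pairs $(g,g')$ such that $g^{-1}g'$ is central, so $F$ is the center of $G$. This identifies (b).

The nilpotent elements of $\fn$ project in $\Lie F$ exactly onto the central vectors of $\fg$ that lie in $[\fg,\fg]$. So (c) is condition $(*)$ restricted to central vectors. This restriction changes nothing. Indeed, if $v$ is nilpotent and $\exp(\R v)$ is relatively compact, then the polynomial map $t\mapsto\exp(t\ad v)$ is bounded, so $v$ is central.
\end{proof}

\begin{Example}
Let $G$ be the quotient of $\mathrm{Heis}\times\C^*$ by the cyclic group generated by the central element $(1,2)\in\C\times\C^*$. Its center is isomorphic to $(\C^*)^2$, so every holomorphic linear representation kills $[\fg,\fg]$. However, $(*)$ holds, and $G$ has a $(G\times G)$-equivariant compactification. Real representations therefore cannot be replaced with holomorphic ones in Theorem \ref{Groups}.
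\end{Example}

We finish with discrete isotropy groups. We use right-invariant metrics on $G$ and on its finitely generated subgroups.

\begin{Theorem}\label{Discrete}
Let $\Gamma$ be a discrete subgroup of $G$ such that $G/\Gamma$ has an equivariant compactification. Then $\Gamma$ is finitely generated, and there are a map $r:G\to\Gamma$ and a constant $C$ such that
$$
r(1)=1,\qquad r(g\gamma)=r(g)\gamma,\qquad d_\Gamma(r(g),r(g'))\leq C\,d_G(g,g')+C
$$
for all $g,g'\in G$ and $\gamma\in\Gamma$. In particular, $\Gamma$ is undistorted in $G$.
\end{Theorem}

\begin{proof}
We apply Proposition \ref{Metric} to $W=G/\Gamma$ and to its Galois covering $W'=G$. We obtain a $\Gamma$-invariant distance $d'$ on $G$, bounded above by a multiple of $d_G$. Moreover, $\Gamma$ is finitely generated and its inclusion in $(G,d')$ is a quasi-isometry.

In each coset $g\Gamma$, choose a representative $g_0$ at uniformly bounded $d'$-distance from $1$, with $g_0=1$ for the trivial coset. Put $r(g_0\gamma)=\gamma$. Then $d'(g,r(g))$ is bounded on $G$, which gives the inequality. Since $r$ is the identity on $\Gamma$, the last assertion follows.
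\end{proof}

\end{document}
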